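\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{The Approximate Rank of Graph Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximate rank of graph connectivity, up to a constant factor in the exponent, at every error $0\le\eps\le1/3$: if $M_n$ is the matrix recording whether the union of two graphs on $n$ vertices is connected, then
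\[
  \log\rank_\eps(M_n)\asymp n\min\bigl(\log\log(10/\eps),\,\log n\bigr).
\]
At constant error the approximate rank is therefore $2^{\Theta(n)}$, although the exact rank is $2^{\Theta(n\log n)}$. The same estimate holds for the approximate $\gamma_2$ norm. It follows that a quantum protocol for connectivity with error $1/n$ needs $\Omega(n\log\log n)$ qubits, where the previous bound was linear, and that the complexity is $\Theta(n\log n)$ at error $\exp(-n^{\delta})$. The lower bound rests on the mixing of interleaved products in a large representation of the symmetric group. The upper bound combines an identity of Newton, a polynomial approximation to the projection onto an intersection of subspaces, and an extrapolation of Gaussian averages.
\end{abstract}

\section{Introduction}

The approximate rank of a real matrix $M$ measures how much of its rank is left when every entry may be altered slightly: $\rank_\eps(M)$ is the least rank of a real matrix whose entries are all within $\eps$ of those of $M$. It is the standard source of lower bounds for quantum communication~\cite{bw,ls}. Suppose that Alice and Bob hold graphs $X$ and $Y$ on the vertex set $[n]=\{1,\dots,n\}$, and let $M_n(X,Y)$ be $1$ if $X\cup Y$ is connected and $0$ otherwise. The case $\eps=0$ is covered by a theorem of Hajnal, Maass, and Tur\'an~\cite{hmt}, whose algebraic content goes back to Dowling and Wilson~\cite{dw}.

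\begin{theorem}[Hajnal--Maass--Tur\'an]\label{hmt}
The rank of $M_n$ is the number of partitions of $[n]$. In particular
\[
  \log\rank(M_n)\asymp n\log n.
\]
\end{theorem}

Consequently a protocol for connectivity which never errs, classical or quantum, can save at most a constant factor over having Alice send a spanning forest. By estimating the inverse of the underlying partition matrix one can extend this to errors as small as $n^{-Cn}$.

For larger errors less is known. Ivanyos, Klauck, Lee, Santha, and de Wolf~\cite{iklsw} proved a linear lower bound for quantum protocols by a reduction from the inner product function. The same reduction gives $\rank_{1/3}(M_n)\ge 2^{cn}$, so the logarithm of the approximate rank lies between orders $n$ and $n\log n$. Raz and Spieker~\cite{rs} obtained a superlinear bound for classical protocols, but they did so by studying rectangles in a submatrix of rank only $2^{O(n)}$, so their argument has no bearing on this gap. To our knowledge neither side of the gap has been improved.

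The following theorem closes the gap, for all errors at once. It also covers the matrix $M_n'$ which records whether $X\cup Y$ contains a path from $1$ to $2$. Recall that $\gamma_2(F)$ is the least value of $\max_{X,Y}|u_X||v_Y|$ over all ways of writing $F(X,Y)=\langle u_X,v_Y\rangle$ in a Euclidean space. Let $\gamma_{2,\eps}(M)$ be the minimum of $\gamma_2(F)$ over all $F$ within $\eps$ of $M$ in every entry. Put
\[
  L(n,\eps)=\min\bigl(\log\log(10/\eps),\,\log n\bigr),\qquad L(n,0)=\log n.
\]

\begin{theorem}\label{main}
Let $n$ be sufficiently large, let $0\le\eps\le1/3$, and let $M$ be $M_n$ or $M_n'$. Then
\[
  \log\rank_\eps(M)\asymp\log\gamma_{2,\eps}(M)\asymp nL(n,\eps).
\]
\end{theorem}

\begin{corollary}\label{quantum}
For such $n$ and $\eps$, a quantum protocol which computes $M_n$ or $M_n'$ with error at most $\eps$ exchanges $\gtrsim nL(n,\eps)$ qubits, even with prior entanglement and any number of rounds. The same is true of a protocol which decides whether the union of two bipartite graphs on $n+n$ vertices has a perfect matching.
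\end{corollary}

At error $1/n$ this gives $n\log\log n$ in place of the linear bounds of~\cite{iklsw} for connectivity and matching. At error $\exp(-n^\delta)$, for any fixed $\delta>0$, it shows that the quantum communication complexity of connectivity is $\Theta(n\log n)$. We do not determine that complexity at constant error. There Theorem~\ref{main} shows instead that approximate rank cannot prove any superlinear bound, and neither can generalized discrepancy, which is the dual form of $\gamma_{2,\eps}$.

The lower bound is proved in Section~\ref{sec:examples}. We find a large irreducible representation of a small symmetric group which is detected, however faintly, by connectivity, and we make it expensive by stretching a permutation into a long interleaved product, in the manner of Gowers and Viola~\cite{gv}. The upper bound takes up the remaining sections. Connectivity can be read off from a polynomial of degree roughly $n$ in two projections, one known to each player, and an identity of Newton shows that such a polynomial has much smaller rank than its degree suggests.

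\emph{Notation.} We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Logarithms are natural unless a base is shown. The Euclidean norm is $|\cdot|$, and $\|F\|_\infty$ is the largest absolute value of an entry of $F$. Expectations and $L^2$ norms on finite groups refer to the uniform probability measure.

\section{Graphs built from interleaved products}\label{sec:examples}

This section proves the lower bounds. Note first that
\begin{equation}\label{gammarank}
  \gamma_2(F)\le\rank(F)\,\|F\|_\infty.
\end{equation}
Indeed, if $F$ has rank $r$, choose $r$ rows spanning a parallelepiped of maximal volume. By Cramer's rule every row is a combination of these with coefficients in $[-1,1]$, and this gives the required factorization. Thus for Theorem~\ref{main} it is enough to bound $\gamma_{2,\eps}$ from below and $\rank_\eps$ from above.

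\subsection{A large character which detects connectivity}

For partitions $P,R$ of a finite set write $P\le R$ if $P$ refines $R$, write $P\vee R$ for the join, and write $|R|$ for the number of blocks. Suppose that the set contains the points $1$ and $2$. Let $f_1(J)$ be the indicator that $|J|=1$, and let $f_2(J)$ be the indicator that $1$ and $2$ lie in different blocks of $J$. Then
\begin{equation}\label{mobius}
  f_i(J)=\sum_{R\ge J}a_i(R),
\end{equation}
where $a_1(R)=(-1)^{|R|-1}(|R|-1)!$, and where $a_2(R)=(-1)^{|R|}(|R|-2)!$ if $R$ separates $1$ from $2$ and $a_2(R)=0$ otherwise. To check this, count the colourings of the blocks of $J$ with $x$ colours to get
\[
  x^{|J|}=\sum_{R\ge J}x(x-1)\cdots(x-|R|+1).
\]
The coefficient of $x$ gives the case $i=1$. For $i=2$ count only the colourings in which $1$ and $2$ receive different colours, divide by $x(x-1)$, and put $x=1$.

It follows from~\eqref{mobius} that the matrix $N_i(P,Q)=f_i(P\vee Q)$ factors as
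\begin{equation}\label{factor}
  N_i=Z\diag(a_i)Z^T,\qquad Z(P,R)=1_{P\le R}.
\end{equation}
In a suitable ordering $Z$ is triangular with unit diagonal, so it is invertible. Since $a_1$ never vanishes, and $M_n$ is $N_1$ with rows and columns repeated, this proves Theorem~\ref{hmt}. We need the following refinement.

\begin{lemma}\label{character}
Let $b$ be even and sufficiently large, let $G\cong S_b$ be the group of permutations of $[b+2]$ fixing $1$ and $2$, and let $i\in\{1,2\}$. There are partitions $P,Q$ of $[b+2]$ and an irreducible character $\chi$ of $G$ such that $\chi(1)\ge b^{b/5}$ and
\[
  \bigl|\E_{\tau\in G}\,\chi(\tau)f_i(P\vee\tau Q)\bigr|\ge 1/b!.
\]
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of partitions consisting of $\{1\}$, $\{2\}$, and $b/2$ pairs. This is a single $G$-orbit, of size
\[
  1\cdot3\cdots(b-1)\ge(b/2)!\ge(b/(2e))^{b/2}.
\]
The module $\R^{\mathcal O}$ is a quotient of the regular representation, so the multiplicity of each constituent is at most its degree. There are at most $2^b$ irreducible characters. Hence some constituent $\chi$ has $\chi(1)^2\ge2^{-b}(b/(2e))^{b/2}$, and so $\chi(1)\ge b^{b/5}$ for large $b$.

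Let $E_\chi=\sum_\tau\chi(\tau)\tau$ act on the vector space whose basis is the set of all partitions. It is a nonzero multiple of the projection onto the $\chi$-isotypic component, so it does not vanish on $\R^{\mathcal O}$. As $a_i$ is a nonzero constant on $\mathcal O$ we have $\diag(a_i)E_\chi\ne0$. The matrix $Z^T$ commutes with $G$, so by~\eqref{factor}
\[
  N_iE_\chi=Z\diag(a_i)E_\chi Z^T\ne0.
\]
The $(P,Q)$ entry of this matrix is $\sum_\tau\chi(\tau)f_i(P\vee\tau Q)$. Characters of $S_b$ take integer values, so some entry has absolute value at least $1$.
\end{proof}

\subsection{Stretching a permutation}

Interleaved products mix well in large representations. Estimates of this kind are due to Gowers and Viola~\cite{gv} and to Derksen and Viola~\cite{dv}; we need only the version for one character.

\begin{lemma}\label{interleaved}
Let $\chi$ be an irreducible character of degree $D$ of a finite group $G$. For any real matrix $F$ indexed by $G^t\times G^t$ we have
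\[
  \bigl|\E_{x,y}\,F(x,y)\,\chi(x_1y_1\cdots x_ty_t)\bigr|\le D^{-t}\gamma_2(F).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a unitary representation with character $\chi$. Expanding the trace gives
\[
  \chi(x_1y_1\cdots x_ty_t)=\sum_{i,j\in[D]^t}\alpha_{ij}(x)\beta_{ij}(y),
\]
where, with $i_{t+1}=i_1$,
\[
  \alpha_{ij}(x)=\prod_{s=1}^t\rho(x_s)_{i_sj_s},\qquad
  \beta_{ij}(y)=\prod_{s=1}^t\rho(y_s)_{j_si_{s+1}}.
\]
By Schur orthogonality the functions $\alpha_{ij}$ are orthogonal and have squared norm $D^{-t}$, and the same goes for the $\beta_{ij}$. The inequalities of Cauchy--Schwarz and Bessel therefore give
\[
  \bigl|\E_{x,y}\,u(x)v(y)\,\chi(x_1y_1\cdots x_ty_t)\bigr|\le D^{-t}\|u\|_2\|v\|_2
\]
for all functions $u,v$ on $G^t$. Now write $F(x,y)=\langle u_x,v_y\rangle$ optimally, apply this to each coordinate, and sum using Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{lower}
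Under the hypotheses of Theorem~\ref{main} we have $\log\gamma_{2,\eps}(M)\gtrsim nL(n,\eps)$.
\end{proposition}

\begin{proof}
Fix an even $b_0\ge50$ beyond which Lemma~\ref{character} applies, put $\eps_0=\exp(-b_0^2)$, and assume $n\ge b_0^2$. Suppose first that $\eps\le\eps_0$. Let $b\ge b_0$ be the largest even integer with $b^2\le\min(\log(1/\eps),n)$, and let $t=\lfloor n/(4b)\rfloor$. Then
\[
  \eps\le\frac1{2\,b!},\qquad (2t+1)(b+2)\le n,\qquad t\ge\frac n{5b},\qquad\log b\gtrsim L(n,\eps).
\]
Take $G,P,Q,\chi$ from Lemma~\ref{character}, with $i=1$ if $M=M_n$ and $i=2$ if $M=M_n'$.

Arrange $(2t+1)(b+2)$ of the vertices as $\{0,\dots,2t\}\times[b+2]$, with the vertices $1$ and $2$ placed at $(0,1)$ and $(0,2)$. For $x\in G^t$ let $X_x$ be the graph which joins $(2s-1,j)$ to $(2s-2,x_s(j))$ for all $s$ and $j$, makes each block of $P$ a clique in layer $0$, and joins every unused vertex to $(0,1)$. For $y\in G^t$ let $Y_y$ be the graph which joins $(2s,j)$ to $(2s-1,y_s(j))$ for all $s$ and $j$ and makes each block of $Q$ a clique in layer $2t$.

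The edges between layers form disjoint paths from $(2t,j)$ to $(0,\tau(j))$, where $\tau=x_1y_1\cdots x_ty_t$. Hence
\[
  M_n(X_x,Y_y)=f_1(P\vee\tau Q),\qquad M_n'(X_x,Y_y)=1-f_2(P\vee\tau Q).
\]
If $x$ and $y$ are uniform then so is $\tau$. Also $\E\chi=0$ and $\E|\chi|\le\|\chi\|_2=1$. So whenever $\|F-M\|_\infty\le\eps$ we have
\[
  \bigl|\E_{x,y}\,F(X_x,Y_y)\chi(\tau)\bigr|\ge\frac1{b!}-\eps\ge\frac1{2\,b!}\ge b^{-b}.
\]
Lemma~\ref{interleaved} now gives
\[
  \log\gamma_2(F)\ge\frac{tb}5\log b-b\log b\ge\frac n{50}\log b,
\]
where the last step uses $n\ge b^2\ge50b$.

It remains to treat $\eps_0\le\eps\le1/3$, where $L(n,\eps)\lesssim1$. Fix a polynomial which is within $\eps_0$ of $0$ on $[-1/3,1/3]$ and within $\eps_0$ of $1$ on $[2/3,4/3]$. Applied to each entry, it turns a $1/3$-approximation of $M$ into an $\eps_0$-approximation. Since $\gamma_2$ is a norm and is submultiplicative under entrywise products, we get $\gamma_{2,\eps_0}(M)\le C(1+\gamma_{2,1/3}(M))^C$ for an absolute constant $C$. Thus $\log\gamma_{2,1/3}(M)\gtrsim n$ for large $n$.
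\end{proof}

\begin{proof}[Proof of Corollary~\ref{quantum}]
Linial and Shraibman~\cite{ls} showed that the matrix of acceptance probabilities of an entanglement-assisted protocol exchanging $q$ qubits has $\gamma_2$ norm at most $2^{O(q+1)}$. The first claim follows from this and Proposition~\ref{lower}.

For the second we use the usual reduction from paths to matchings. Given a graph on $[n+1]$, take a left copy of every vertex other than $2$ and a right copy of every vertex other than $1$. Join $i$ on the left to $j$ on the right if $i=j$ or $ij$ is an edge. A path from $1$ to $2$ gives a perfect matching, with the other vertices matched to their own copies. Conversely a perfect matching is a bijection $[n+1]\setminus\{2\}\to[n+1]\setminus\{1\}$, and iterating it from $1$ traces out a path to $2$. Each player can carry out the reduction alone.
\end{proof}

\section{An identity of Newton}\label{sec:newton}

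Suppose Alice has a $d\times d$ matrix $A$ and Bob has a $d\times d$ matrix $B$, and regard $\tr(AB)^\ell$ as a matrix with rows indexed by $A$ and columns by $B$. Expanding the trace as a sum over closed walks bounds its rank by $d^{2\ell}$, which for $\ell\asymp d$ is $2^{\Theta(d\log d)}$. The next lemma reduces this to $2^{O(d)}$. Behind it is the fact that power sums involve only representations of hook shape. The same fact is responsible for the small rank of the matrix of Raz and Spieker~\cite{rs}, where $A$ and $B$ are permutation matrices.

\begin{lemma}\label{newton}
For all $d,\ell\ge1$ there is a linear space $\mathcal H_{d,\ell}$ of functions on real $d\times d$ matrices, of dimension at most
\[
  4^d\binom{d+\ell}{d}^2,
\]
which contains the constants and all the functions
\[
  B\mapsto\tr\bigl(CB(AB)^m\bigr)\qquad(A,C\in\R^{d\times d},\ 0\le m<\ell).
\]
\end{lemma}

\begin{proof}
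Let $\mathcal H_{d,\ell}$ be spanned by the products of an entry of the exterior power $\Lambda^jB$ with an entry of the symmetric power $\Sym^iB$, for $0\le j\le d$ and $0\le i\le\ell$. The dimensions of these exterior powers add up to $2^d$ and those of the symmetric powers to $\binom{d+\ell}d$, which gives the stated bound.

For any $d\times d$ matrix $T$ put $q(z)=\det(1-zT)$. As formal power series,
\[
  q(z)=\sum_j(-z)^j\tr\Lambda^jT,\qquad
  \frac1{q(z)}=\sum_iz^i\tr\Sym^iT,\qquad
  -\frac{zq'(z)}{q(z)}=\sum_{r\ge1}z^r\tr T^r.
\]
Comparing coefficients yields Newton's identity in the form
\begin{equation}\label{eq:newton}
  \tr T^r=\sum_{j=1}^{\min(r,d)}(-1)^{j-1}j\,(\tr\Lambda^jT)(\tr\Sym^{r-j}T).
\end{equation}
Now $\Lambda^j(AB)=\Lambda^jA\,\Lambda^jB$ and $\Sym^i(AB)=\Sym^iA\,\Sym^iB$. So by~\eqref{eq:newton} the function $B\mapsto\tr(AB)^r$ lies in $\mathcal H_{d,\ell}$ for every $A$ and every $1\le r\le\ell$. Take $r=m+1$, replace $A$ by $A+sC$, and extract the coefficient of $s$, which is $(m+1)\tr(CB(AB)^m)$.
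\end{proof}

It matters that $\mathcal H_{d,\ell}$ does not depend on $A$ or $C$. We may therefore average over Alice's matrix, or take arbitrary linear combinations, without increasing the bound on the rank. Entrywise products are expensive by comparison, and reducing the error in the usual way would cost a factor $\log(1/\eps)$ in the exponent. Accordingly the rest of the argument uses only linear operations. Section~\ref{sec:projections} produces a supply of approximable functions of $X\cup Y$, and Section~\ref{sec:extrapolation} finds a linear combination of them which picks out the connected graphs.

\section{Projections onto an intersection}\label{sec:projections}

For a graph $X$ on $[n]$ let $V_X\le\R^n$ be the space of functions which are constant on each component of $X$ and vanish at the vertex $1$. Given $X$ and $Y$, let $\Pi$ be the orthogonal projection onto
\[
  K=V_X\cap V_Y=V_{X\cup Y}.
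\]
The dimension of $K$ is one less than the number of components of $X\cup Y$.

\begin{theorem}\label{approx}
Let $\Delta\ge1$, let $0<\eta<1$, and put $\ell=\lceil\Delta\log_2(2/\eta)\rceil+1$. There are matrices $F_h$, indexed like $M_n$ and depending continuously on $h\in\R^n$, with the following properties.
\begin{enumerate}
\item The rows of all the $F_h$ lie in a single linear space of dimension at most $4^{n+1}\binom{n+1+\ell}{n+1}^2$.
\item For each pair $X,Y$ there is an $n\times n$ matrix $S$ with entries in $\{0,\pm1\}$ such that, for every $h$,
\[
  \left|F_h(X,Y)-\frac1{1+|\Pi h|^2}\right|\le
  \begin{cases}\eta&\text{if }1+n+|S^Th|\le\Delta,\\ 1&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The proof adapts a device from the theory of span programs, which was used for paths in graphs by Belovs and Reichardt~\cite{br}. We adjoin one coordinate and measure its overlap with the intersection of two subspaces. For this we need to bound the angles between the subspaces, and that is the role of $S$.

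\begin{lemma}\label{paths}
For each pair $X,Y$ there is an $n\times n$ matrix $S$ with entries in $\{0,\pm1\}$ such that $v-S(v-w)\in K$ for all $v\in V_X$ and $w\in V_Y$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph whose nodes are the components of $X$ and the components of $Y$. For each $j\in[n]$ it has one edge, joining the two components which contain $j$. Its own components correspond to those of $X\cup Y$. A pair $v,w$ defines a function on the nodes, and the increment of this function along the edge $j$ is $\pm(v-w)(j)$, the sign depending only on the direction of travel.

Choose a root in each component of $X\cup Y$, taking $1$ as the root of its component, and let $r(i)$ be the root of the component of $i$. For each $i$ choose a simple path in the multigraph from the $X$-component of $r(i)$ to the $X$-component of $i$. Adding up the increments along this path gives
\[
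  v(i)-v(r(i))=\sum_jS_{ij}\,(v-w)(j),
\]
with coefficients $S_{ij}\in\{0,\pm1\}$ which do not depend on $v$ or $w$. The function $i\mapsto v(r(i))$ belongs to $K$.
\end{proof}

Write $\R^{n+1}=\R^n\oplus\R\xi$, where $\xi$ is a unit vector orthogonal to $\R^n$. Given $h\in\R^n$, let $A$ and $B$ be the orthogonal projections onto
\[
  U=\{v+\langle h,v\rangle\xi:v\in V_X\}\qquad\text{and}\qquad W=V_Y\oplus\R\xi
\]
respectively. Thus $A$ depends only on $X$ and $h$, and $B$ depends only on $Y$. The matrix $BAB$ is symmetric, its spectrum lies in $[0,1]$, and its fixed space is $U\cap W$.

\begin{lemma}\label{gap}
The projection of $\xi$ onto $U\cap W$ has squared length $|\Pi h|^2/(1+|\Pi h|^2)$. Every eigenvalue $\lambda\ne1$ of $BAB$ satisfies
\[
  1-\lambda\ge(1+n+|S^Th|)^{-2}.
\]
\end{lemma}

\begin{proof}
We have $U\cap W=\{v+\langle h,v\rangle\xi:v\in K\}$. If $K\ne0$ then the squared length in question is
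\[
  \max_{0\ne v\in K}\frac{\langle h,v\rangle^2}{|v|^2+\langle h,v\rangle^2}=\frac{|\Pi h|^2}{1+|\Pi h|^2},
\]
and if $K=0$ it is zero.

The second claim is clear for $\lambda=0$. Otherwise let $z$ be a unit eigenvector. Then $z\in W$, $z$ is orthogonal to $U\cap W$, and $\delta=|z-Az|$ satisfies $\delta^2=1-\lambda$. Write
\[
  z=w+s\xi,\qquad Az=v+\langle h,v\rangle\xi\qquad(w\in V_Y,\ v\in V_X),
\]
so that $|v-w|\le\delta$. By Lemma~\ref{paths} the vector $v_0=v-S(v-w)$ lies in $K$, so $z_0=v_0+\langle h,v_0\rangle\xi$ lies in $U\cap W$. Moreover
\[
  Az-z_0=S(v-w)+\langle S^Th,v-w\rangle\xi.
\]
The operator norm of $S$ is at most $n$, and therefore
\[
  1\le|z-z_0|\le|z-Az|+|Az-z_0|\le(1+n+|S^Th|)\,\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $T$ be the Chebyshev polynomial of degree $\ell-1$, and put
\[
  p(x)=\frac{T(x+\Delta^{-2})}{T(1+\Delta^{-2})}.
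\]
Since $T(x)\ge\frac12(x+\sqrt{x^2-1})^{\ell-1}$ for $x\ge1$, the denominator is at least
\[
  \tfrac12(1+1/\Delta)^{\ell-1}\ge\tfrac12\,2^{(\ell-1)/\Delta}\ge1/\eta.
\]
So $p(1)=1$, $|p|\le1$ on $[0,1]$, and $|p|\le\eta$ on $[0,1-\Delta^{-2}]$. Define
\[
  F_h(X,Y)=1-\langle\xi,p(BAB)\xi\rangle,
\]
which is continuous in $h$. The second property follows from Lemma~\ref{gap} on expanding $\xi$ in eigenvectors of $BAB$.

For the first property, use $B^2=B$ and $B\xi=\xi$ to write
\[
  \langle\xi,(BAB)^m\xi\rangle=\tr\bigl(\xi\xi^TB(AB)^m\bigr)\qquad(0\le m<\ell).
\]
By Lemma~\ref{newton}, for fixed $X$ and $h$ the row $Y\mapsto F_h(X,Y)$ is the composition of a member of $\mathcal H_{n+1,\ell}$ with the map $Y\mapsto B$. That map does not depend on $X$ or $h$.
\end{proof}

\section{Extrapolation of Gaussian averages}\label{sec:extrapolation}

Let $g_m$ be a standard Gaussian vector in $\R^m$, with $g_0=0$, and define
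\[
  \psi_\sigma(m)=\E\,\frac1{1+\sigma^2|g_m|^2}.
\]
Averaging Theorem~\ref{approx} over $h=\sigma g_n$ gives an approximation to $\psi_\sigma(\dim K)$. As $\sigma\to\infty$ this tends to the indicator of connectivity, but only at the rate $1/\sigma$, while the degree $\ell$ grows in proportion to $\sigma$. That is good enough for constant error. For small error we accelerate the convergence by a form of Richardson extrapolation.

\begin{lemma}\label{extrapolation}
Let $k\ge2$ be an integer, and for $1\le i,j\le k$ put
\[
  c_j=(-1)^{j-1}\binom kj,\qquad\sigma_{ij}=\frac{8k^{3/2}}{i\sqrt j}.
\]
Then $\sum_{i,j}c_ic_j\psi_{\sigma_{ij}}(m)$ is equal to $1$ if $m=0$, and has absolute value at most $2^{-k}$ if $m\ge1$.
\end{lemma}

The sum over $j$ replaces $1/(1+y)$ by a function which decays rapidly. The Gaussian average of such a function has a long expansion in powers of $1/\sigma$, and the sum over $i$ cancels that expansion.

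\begin{proof}
We use two properties of the coefficients. First, $k$th differences annihilate polynomials of degree less than $k$, so
\begin{equation}\label{difference}
  \sum_{i=1}^kc_if(i)=f(0)\qquad(\deg f<k).
\end{equation}
Second, by comparing residues we have the partial fraction expansion
\begin{equation}\label{phi}
  \Phi(y):=\prod_{j=1}^k\frac1{1+y/j}=\sum_{j=1}^k\frac{c_j}{1+y/j}.
\end{equation}
For $y\ge0$ the function $\Phi$ is positive and decreasing, and $\Phi(y)\le\min(1,(k/y)^k)$. Splitting the range of integration at $\sqrt k$, we deduce that
\begin{equation}\label{moments}
  \int_0^\infty\Phi(r^2)\,r^{a-1}\,dr\le k^{a/2}\left(\frac1a+\frac1{2k-a}\right)\le2k^{a/2}\qquad(1\le a\le k+1).
\end{equation}

Let $H_m(u)=\E\,\Phi(|g_m|^2/u^2)$ and $u_i=i/(8k^{3/2})$. By~\eqref{phi} the sum in the lemma is $\sum_ic_iH_m(u_i)$. For $m=0$ it equals $\sum_ic_i=1$. For $m\ge1$ we claim that there is a polynomial $P_m$ of degree less than $k$, with $P_m(0)=0$, such that
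\begin{equation}\label{expansion}
  |H_m(u)-P_m(u)|\le2(u\sqrt k)^k\qquad(0<u\le k^{-1/2}).
\end{equation}

Suppose first that $1\le m\le k$. The density of $|g_m|$ is $\kappa_mr^{m-1}e^{-r^2/2}$, where $\kappa_1=\sqrt{2/\pi}$, $\kappa_2=1$, and $\kappa_{m+2}=\kappa_m/m$. In particular $\kappa_m\le1$, and
\[
  H_m(u)=\kappa_m\int_0^\infty\Phi(r^2)\,(ur)^me^{-(ur)^2/2}\,\frac{dr}r.
\]
Let $a$ be whichever of $k$ and $k+1$ has the same parity as $m$. By Taylor's theorem for $e^{-x}$ on $x\ge0$,
\[
  \Biggl|s^me^{-s^2/2}-\sum_{0\le\nu<(a-m)/2}\frac{(-1)^\nu s^{m+2\nu}}{2^\nu\nu!}\Biggr|\le s^a\qquad(s\ge0).
\]
The exponents in the sum lie between $1$ and $k-1$. Substituting $s=ur$ and integrating with the help of~\eqref{moments} proves~\eqref{expansion}. When $m=k$ the sum is empty, so $P_k=0$. When $m>k$ we have $0\le H_m\le H_k$ because $\Phi$ is decreasing, so we may again take $P_m=0$.

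Finally $\sum_ic_iP_m(u_i)=0$ by~\eqref{difference}, and $u_i\sqrt k\le1/8$. Hence
\[
  \Bigl|\sum_ic_iH_m(u_i)\Bigr|\le2^k\cdot2\cdot8^{-k}\le2^{-k}.\qedhere
\]
\end{proof}

\section{Bounding the approximate rank}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lower} and~\eqref{gammarank} it suffices to show that $\log\rank_\eps(M)\lesssim nL(n,\eps)$. A row of $M$ depends only on the partition of $[n]$ into components, so $\rank(M)\le n^n$. We may therefore assume that $\eps>0$, and we must show that $\log\rank_\eps(M)\lesssim n\log k$, where $k=\lceil\log_2(2/\eps)\rceil\ge3$.

Apply Theorem~\ref{approx} with
\[
  \Delta=34nk^2,\qquad\eta=8^{-k}/2.
\]
Then $\ell\lesssim nk^3$. Any linear combination of the matrices $F_h$, or of averages of them, has rank at most
\begin{equation}\label{rankbound}
  4^{n+1}\binom{n+1+\ell}{n+1}^2\le(Ck^6)^{n+1}
\end{equation}
for an absolute constant $C$. It remains to find such a combination within $\eps$ of $M$.

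We begin with $M_n$. Let $g$ be a standard Gaussian vector in $\R^n$, and in the notation of Lemma~\ref{extrapolation} put
\[
  F=\sum_{i,j=1}^kc_ic_j\,\E\,F_{\sigma_{ij}g}.
\]
Fix $X$ and $Y$, and let $s_1,\dots,s_n$ be the singular values of the corresponding matrix $S$. Since $\sum_r s_r^2\le n^2$ we have
\[
  \E\exp\left(\frac{|S^Tg|^2}{4n^2}\right)=\prod_{r=1}^n\left(1-\frac{s_r^2}{2n^2}\right)^{-1/2}\le\sqrt2.
\]
Thus $|S^Tg|\le4n\sqrt k$ outside an event of probability at most $\sqrt2e^{-4k}\le\eta$. Outside that event we have $1+n+\sigma_{ij}|S^Tg|\le\Delta$ for all $i$ and $j$. The vector $\Pi g$ is a standard Gaussian in $K$, so Theorem~\ref{approx} gives
\[
  \bigl|\E\,F_{\sigma_{ij}g}(X,Y)-\psi_{\sigma_{ij}}(\dim K)\bigr|\le2\eta=8^{-k}.
\]
Now $\sum_{i,j}|c_ic_j|\le4^k$, and $K=0$ exactly when $X\cup Y$ is connected. By Lemma~\ref{extrapolation},
\[
  |F(X,Y)-M_n(X,Y)|\le4^k8^{-k}+2^{-k}\le\eps.
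\]

For $M_n'$ no averaging is needed. Let $\delta_2\in\R^n$ be the indicator of the vertex $2$, and put
\[
  F'=\sum_{j=1}^kc_jF_{h_j},\qquad h_j=\sqrt{kn/j}\;\delta_2.
\]
Each row of $S$ has length at most $\sqrt n$, so $1+n+|S^Th_j|\le1+n+n\sqrt k\le\Delta$. By Theorem~\ref{approx} and~\eqref{phi}, $F'(X,Y)$ is within $2^k\eta$ of $\Phi(y)$, where $y=kn|\Pi\delta_2|^2$. If $2$ is connected to $1$ then $y=0$ and $\Phi(y)=1$. If not, then $|\Pi\delta_2|^2$ is the reciprocal of the size of the component of $2$, so $y\ge k$ and $0\le\Phi(y)\le2^{-k}$. In both cases $|F'(X,Y)-M_n'(X,Y)|\le\eps$.
\end{proof}

\section{Open questions}

The quantum communication complexity of connectivity at constant error is still known only to lie between orders $n$ and $n\log n$. Theorem~\ref{main} should not be read as strong evidence for the smaller value. The identity~\eqref{eq:newton} involves a great deal of cancellation, which we see no way to imitate in a protocol, and quantum communication can greatly exceed the logarithm of the approximate rank~\cite{abt,sw}. Is there a protocol using $o(n\log n)$ qubits? If there is not, then the proof will have to use more about a protocol than the rank or the $\gamma_2$ norm of its acceptance probabilities.

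Our upper bound relies on the graphs being undirected, since this is what makes connectivity a question about two subspaces whose nonzero angles are at least about $1/n$. What is the approximate rank, at constant error, of directed reachability, or of the existence of a bipartite perfect matching? For matching the best protocol we know of, due to Blikstad, van den Brand, Efron, Mukhopadhyay, and Nanongkai~\cite{bbemn}, uses $O(n\log^2n)$ bits, so there is a gap even when no error is allowed.

Lastly one can ask for the constant in the exponent. Does $\log\rank_\eps(M_n)/(n\log\log(1/\eps))$ converge when first $n\to\infty$ and then $\eps\to0$? The proof of Proposition~\ref{lower} and the bound~\eqref{rankbound} confine its limit points to $[1/100,6]$, and we have not tried to optimize either end.

\begin{thebibliography}{BBEMN22}

\bibitem[ABT19]{abt}
A.~Anshu, N.~G. Boddu, and D.~Touchette.
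Quantum log-approximate-rank conjecture is also false.
In \emph{Proceedings of the 60th IEEE Symposium on Foundations of Computer Science}, 2019.

\bibitem[BBEMN22]{bbemn}
J.~Blikstad, J.~van den Brand, Y.~Efron, S.~Mukhopadhyay, and D.~Nanongkai.
Nearly optimal communication and query complexity of bipartite matching.
In \emph{Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science}, 2022.

\bibitem[BR12]{br}
A.~Belovs and B.~W. Reichardt.
Span programs and quantum algorithms for $st$-connectivity and claw detection.
In \emph{Proceedings of the 20th European Symposium on Algorithms}, 2012.

\bibitem[BW01]{bw}
H.~Buhrman and R.~de Wolf.
Communication complexity lower bounds by polynomials.
In \emph{Proceedings of the 16th IEEE Conference on Computational Complexity}, 2001.

\bibitem[DV23]{dv}
H.~Derksen and E.~Viola.
Quasirandom groups enjoy interleaved mixing.
\emph{Discrete Analysis}, 2023.

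\bibitem[DW75]{dw}
T.~A. Dowling and R.~M. Wilson.
Whitney number inequalities for geometric lattices.
\emph{Proc. Amer. Math. Soc.}, 47:504--512, 1975.

\bibitem[GV19]{gv}
W.~T. Gowers and E.~Viola.
Interleaved group products.
\emph{SIAM J. Comput.}, 48(2):554--580, 2019.

\bibitem[HMT88]{hmt}
A.~Hajnal, W.~Maass, and G.~Tur\'an.
On the communication complexity of graph properties.
In \emph{Proceedings of the 20th ACM Symposium on Theory of Computing}, 1988.

\bibitem[IKLSW12]{iklsw}
G.~Ivanyos, H.~Klauck, T.~Lee, M.~Santha, and R.~de Wolf.
New bounds on the classical and quantum communication complexity of some graph properties.
In \emph{Proceedings of the 32nd Conference on Foundations of Software Technology and Theoretical Computer Science}, 2012.

\bibitem[LS09]{ls}
N.~Linial and A.~Shraibman.
Lower bounds in communication complexity based on factorization norms.
\emph{Random Structures Algorithms}, 34(3):368--394, 2009.

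\bibitem[RS95]{rs}
R.~Raz and B.~Spieker.
On the ``log rank''-conjecture in communication complexity.
\emph{Combinatorica}, 15(4):567--588, 1995.

\bibitem[SW19]{sw}
M.~Sinha and R.~de Wolf.
Exponential separation between quantum communication and logarithm of approximate rank.
In \emph{Proceedings of the 60th IEEE Symposium on Foundations of Computer Science}, 2019.

\end{thebibliography}

\end{document}
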